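\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\un}[1]{[\![#1]\!]}
\renewcommand{\div}{\operatorname{div}}

\begin{document}
\title{Two velocity components determine the Type I blow-up rate\\ of the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a strong solution of the incompressible Navier-Stokes equations in $\R^3\times[-T_0,0)$, with no symmetry. Suppose that two components of the velocity are bounded by $C_*(-t)^{-1/2}$, where $C_*$ may be arbitrarily large. We prove that the third component obeys the same rate. More generally, a critical Morrey bound on two components bounds all the scaled energies of Caffarelli, Kohn and Nirenberg. Thus a Type II singularity cannot be carried by a single component.
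\end{abstract}

\section{Introduction}

We study the Navier-Stokes system
\begin{equation}\tag{N-S}\label{nse}
\pd_t u+(u\cdot\nb)u+\nb p=\Delta u,\qquad \div u=0
\end{equation}
in $D=\R^3\times[-T_0,0)$. A \emph{strong solution} is one with $u\in C([-T_0,0);H^m(\R^3))$ for every $m$ and $p=(-\Delta)^{-1}\pd_k\pd_l(u_ku_l)$. The possible blow-up time is $t=0$, and $u_0=u(\cdot,-T_0)$. We write
\[
u=(v,w),\qquad v=(u_1,u_2),\quad w=u_3,\qquad x=(x',x_3),\quad r=|x'|.
\]
Let $B(a,\rho)$ be the ball of radius $\rho$ about $a$. For $X_0=(a,t_0)$ let $Q(X_0,\rho)=B(a,\rho)\times(t_0-\rho^2,t_0)$. We abbreviate these to $B_\rho$ and $Q_\rho$ when the center is the origin.

Our main result says that the vertical velocity inherits the scale invariant rate of the horizontal velocity.

\begin{theorem}\label{main}
Let $u$ be a strong solution in $D$, and suppose that $|v(x,t)|\le C_*(-t)^{-1/2}$ in $D$ for some $C_*<\infty$. Then
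\[
|u(x,t)|\le C(-t)^{-1/2}\qquad\text{for } -T_0/2\le t<0,
\]
where $C$ depends only on $C_*$ and $\|u_0\|_{L^3}$.

More generally, let $d(x,t)$ be one of $(-t)^{1/2}$, $(|x|^2-t)^{1/2}$, $(r^2-t)^{1/2}$ or $r$. If $|v|\le C_*/d$ in $D$, then $|u|\le C/\min\{d,T_0^{1/2}\}$ for $-T_0/2\le t<0$.
\end{theorem}

We deduce this from a statement with a much weaker hypothesis.

\begin{theorem}\label{typeI}
Let $(u,p)$ be a strong solution in $D$. Suppose that for some $M\ge1$,
\begin{equation}\label{H}
\frac1{\rho^{2}}\int_{B(a,\rho)}|v(x,t)|\,dx\le M\Big(1+\frac{\rho}{\sqrt{-t}}\Big)
\qquad\text{for all }(a,t)\in D,\ \rho>0 .
\end{equation}
Then there is $K=K(M,\|u_0\|_{L^3})$ such that, for every cylinder $Q=Q((a,t_0),\rho)\subset D$,
\begin{equation}\label{K}
\sup_{t_0-\rho^2<t<t_0}\frac1\rho\int_{B(a,\rho)}|u|^2+\frac1\rho\int_Q|\nb u|^2+\frac1{\rho^2}\int_Q\big(|u|^3+|p|^{3/2}\big)\le K .
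\end{equation}
\end{theorem}

Condition \eqref{H} follows from each bound in Theorem \ref{main}. By H\"older's inequality it also follows from
\begin{equation}\label{Lq}
\|v(t)\|_{L^{q,\infty}}\le C_*(-t)^{-\frac12(1-\frac3q)},\qquad 3\le q<\infty .
\end{equation}

\begin{corollary}\label{cor}
Let $u$ be a strong solution in $D$.
\begin{enumerate}
\item[(i)] If \eqref{Lq} holds, then $u$ has finitely many singular points at time $0$. Their number is bounded in terms of $q$, $C_*$ and $\|u_0\|_{L^3}$.
\item[(ii)] Suppose $u=u_re_r+u_\theta e_\theta+we_3$ is axisymmetric, $ru_\theta$ is initially bounded, and \eqref{H} holds with $u_r$ in place of $v$. Then $u$ has no singular point at time $0$.
\end{enumerate}
\end{corollary}

The equations are invariant under the scaling
\begin{equation}\label{scale}
u^\ell(x,t)=\ell u(\ell x,\ell^2t),\qquad p^\ell(x,t)=\ell^2p(\ell x,\ell^2t),
\end{equation}
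and so are \eqref{H}, \eqref{K} and $\|u_0\|_{L^3}$. Leray \cite{L} proved that $\|u(t)\|_{L^\infty}\ge c(-t)^{-1/2}$ if $u$ blows up at time $0$. A singularity is of \emph{Type I} if it obeys the matching upper bound or, in a wider sense, \eqref{K}. Otherwise it is of \emph{Type II}. Our theorems show that, in either sense, the type can be read off from any two components. They do not exclude Type I singularities, whose existence is open. We make no claim when only one component is bounded.

We now review earlier work. Boundedness of one of the velocity quantities in \eqref{K} implies boundedness of the others \cite{S1}. A bound on $u$ in $L^\infty_t\dot B^{-1}_{\infty,\infty}$ also implies Type I \cite{SZ}. These results use all three components.

Bae and Choe \cite{BC} proved regularity under Serrin's condition on two components, and local versions are in \cite{WZZ}. For one component see \cite{CZ,CW,WWZ,KN,GXZ}. In such criteria the critical norm is either small, or small on short time intervals. Under the first hypothesis of Theorem \ref{main}, the enstrophy estimate gives only $\|\nb u(t)\|_{L^2}\le C(-t)^{-cC_*^2}$, with an exponent that deteriorates as $C_*$ grows.

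The closest work is that of Wang and Zhang \cite{WZ}, who treat $v$ and $w$ differently but assume a critical bound on $w$. They also prove Corollary \ref{cor}(i) for $q>3$ when the whole velocity has the corresponding $L^q$ rate. To our knowledge it was open whether a large critical bound on $v$ implies any critical bound on $w$.

For axisymmetric flows, Type I blow-up was excluded by Chen, Strain, Tsai and Yau \cite{CSTY}, by Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS}, and in the sense of \eqref{K} by Seregin \cite{S2}. Q.~S.~Zhang \cite{QZ} recently proved regularity under the one-sided bound $u_r\ge-C(-t)^{-1/2}$, which neither contains nor is contained in Corollary \ref{cor}(ii). Anisotropic Type II scenarios are studied in \cite{CIV}.

Our starting point is the key idea of \cite{CSTY}. A scalar that solves a drift-diffusion equation with a critical drift of \emph{any} size satisfies De Giorgi type energy estimates which break the scaling. In \cite{CSTY} the scalar is $ru_\theta$, whose equation has no pressure. Without symmetry there is no such quantity, but $w$ behaves like one when it is large.

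Suppose that $w$ has size $\La\gg M$ at unit scale. Since $\pd_3w=-\div v$, it keeps this size along a vertical tube of length $\La/M$. In such a tube the pressure is of lower order than $w^2$, and the transverse drift $v$ is critical. A nonlinear energy estimate then shows that $w$ cannot be so large unless it was larger still, in the scale invariant sense, at another scale or an earlier time. This gives Theorem \ref{key}, proved in Section \ref{sec:key}. Section \ref{sec:main} derives the main results from it.

Several tools are borrowed. Fitting the length of a cylinder to the size of the solution is a form of intrinsic scaling \cite{D}. The interpolation between $\dot B^{-1}_{\infty,\infty}$ and $\dot H^1$ is an improved Sobolev inequality \cite{Le}, used for \eqref{nse} in \cite{SZ}, and we obtain it by Hedberg's method \cite{He}. Commutators are written as in \cite{CET}. The compactness argument for Lemma \ref{small} follows \cite{WZ}.

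\section{Proof of main theorem}\label{sec:main}

The letters $C,c$ denote positive absolute constants unless stated otherwise. Fix $\phi\in C_c^\infty(B_1)$ with $\phi\ge0$ and $\int\phi=1$. Put $\phi_\la=\la^{-3}\phi(\cdot/\la)$, and for any other function $f$ let $f_\la=\phi_\la*f$. By \eqref{H},
\begin{equation}\label{vla}
\la|v_\la|+\la^2|\nb v_\la|\le CM\qquad\text{for }0<\la\le\sqrt{-t}.
\end{equation}
Theorem \ref{key} will provide the corresponding bound for $w$:
\begin{equation}\label{A}
\la|w_\la(x,t)|\le\La\qquad\text{for } x\in\R^3,\quad 0<\la\le\sqrt{-t}.
\end{equation}

\subsection{Suitable weak solution}

A suitable weak solution in a cylinder \cite{CKN,Lin} is a distributional solution with $u\in L^\infty_tL^2_x$, $\nb u\in L^2$ and $p\in L^{3/2}$ that satisfies the local energy inequality. A strong solution obeying \eqref{K} is suitable in every cylinder contained in $D$. A point $X_0$ is \emph{regular} if $u$ is bounded in some $Q(X_0,\rho)$, and \emph{singular} otherwise. We use the following criterion.

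\begin{lemma}[\cite{CKN,Lin}]\label{ckn}
There are absolute constants $\epsilon_0,C_0>0$ such that a suitable weak solution in $Q_1$ with $\int_{Q_1}(|u|^3+|p|^{3/2})\le\epsilon_0$ satisfies $|u|\le C_0$ in $Q_{1/2}$.
\end{lemma}

\subsection{Preliminary estimates}\label{sec:prelim}

For $\La\ge1$ define the tubes and time intervals
\[
\T(a,\rho)=\{|x'-a'|<\rho,\ |x_3-a_3|<\La\rho\},\qquad I(t_0,\rho)=(t_0-\rho^2,t_0)\cap(-T_0,0).
\]
The power of $\La$ in the next lemma is essential. It is the energy of a field of size $\La/\rho$ filling the tube.

\begin{lemma}\label{tube}
Assume \eqref{H}. Suppose \eqref{A} holds for $-T_0\le t\le t_*<0$, with $\La\ge\max\{M,\|u_0\|_{L^3}\}$. Then
\[
E:=1+\sup_{a,\ \rho>0,\ t_0\le t_*}\frac1{\La^3\rho}\Big(\int_{\T(a,\rho)}|u(t_0)|^2+\int_{I(t_0,\rho)}\int_{\T(a,\rho)}|\nb u|^2\Big)\le CM^8 .
\]
\end{lemma}

\begin{proof}
The number $E$ is finite, because up to time $t_*$ the energy is finite and $u,\nb u$ are bounded. The hypotheses and $E$ are invariant under \eqref{scale}, so it suffices to estimate the expression with $\rho=1$.

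We use the uniformly local norms
\[
\un f_{m,q}=\sup_{a,\ t_0\le t_*}\Big\|\Big(\frac1\La\int_{\T(a,1)}|f|^q\Big)^{1/q}\Big\|_{L^m(I(t_0,1))},\qquad \un f_q=\un f_{q,q}.
\]
They are invariant under spatial translations, so $\un{k*f}_{m,q}\le\|k\|_{L^1}\un f_{m,q}$. Up to constants they increase with $m$ and $q$. The unit neighborhood of a tube is covered by a bounded number of tubes. Hence, for $1<q<\infty$, these norms are preserved up to a constant by singular integrals with kernel supported in $B_1$, and by the maximal operator $\M_1$ of the Appendix. By the definition of $E$,
\begin{equation}\label{u2}
\un u_{\infty,2}+\un{\nb u}_2\le CE^{1/2}\La .
\end{equation}

\emph{The velocity.} Let $s(t)=\min\{1,\sqrt{-t}\}$, so that $\int_{I(t_0,1)}s^{-3/2}\le C$. By \eqref{vla}, \eqref{A} and Lemma \ref{max}, we have $|u|\le C\La/\la+C\la\M_1\nb u$ for $\la\le s$. Taking $\la=\min\{s,(\La/\M_1\nb u)^{1/2}\}$ gives
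\begin{equation}\label{ptw}
|u|\le C(\La/s+g),\qquad g=(\La\,\M_1\nb u)^{1/2},\qquad \un g_4\le CE^{1/4}\La .
\end{equation}
It follows that $|u|^3\le Cg^3+C(\La/s)^{3/2}|u|^{3/2}$. Using \eqref{u2} and then interpolating, we get
\begin{equation}\label{u3}
\un u_3\le CE^{1/4}\La,\qquad \un u_{6,12/5}\le\un u_{\infty,2}^{1/2}\un u_3^{1/2}\le CE^{3/8}\La .
\end{equation}
Therefore $U=u\otimes u$ satisfies
\begin{equation}\label{U}
\un U_{3/2}\le CE^{1/2}\La^2,\qquad \un U_{3,6/5}+\un{\nb U}_{6/5}\le CE^{3/4}\La^2 .
\end{equation}

\emph{The pressure.} Decompose $(4\pi|x|)^{-1}=\sum_{j\ge0}N_j$ by a smooth dyadic partition of unity. Here $N_j$ is supported in $B_{2^j}$, and $|\nb^nN_j|\le C_n2^{-(n+1)j}$ for $j\ge1$. Then
\[
p=\sum_{j\ge0}p_j,\qquad p_j=\pd_k\pd_lN_j*U_{kl}.
\]
The term $p_0$ satisfies the bounds \eqref{U}. For $j\ge1$ they give
\[
\un{p_j}_{3/2}+2^j\un{\nb p_j}_1\le CE^{1/2}\La^2,\qquad \un{p_j}_{3,1}\le CE^{3/4}\La^2 .
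\]
A ball of radius $2^j$ meets $\T(a,1)$ in volume at most $C2^j$. If it meets it at all, its center lies in $\T(a,2^{j+1})$. Hence
\begin{equation}\label{far}
\un{p_j}_{\infty,1}\le \frac{C}{4^j\La}\sup_{a,\ t\le t_*}\int_{\T(a,2^{j+1})}|u|^2\le C2^{-j}E\La^2\qquad(j\ge1).
\end{equation}
Interpolation yields $\un{p_j}_{3,1}\le C2^{-j/2}E^{7/8}\La^2$ and
\[
\un{p_j}_{4/3}\le\un{p_j}_1^{1/4}\un{p_j}_{3/2}^{3/4}\le C2^{-j/4}E^{5/8}\La^2 .
\]
Summing in $j$, we find that $\Pi=|u|^2+2p$ satisfies
\begin{equation}\label{Pi}
\un{\Pi/s}_1+\un{\nb\Pi}_1\le CE^{7/8}\La^2,\qquad \un\Pi_{4/3}\le CE^{5/8}\La^2 .
\end{equation}
Here we used $\un{\Pi/s}_1\le C\un\Pi_{3,1}$.

\emph{The energy.} Choose a smooth $0\le\zeta\le1$ which equals $1$ on $\T(a,1)\times[t_0-1,t_0]$ and vanishes, for $t\le t_0$, outside $\T(a,2)\times(t_0-2,t_0]$. We may arrange that $|\pd_t\zeta|+|\nb\zeta|+|\nb^2\zeta|\le C$ and $|\pd_3\zeta|\le C/\La$. With time integrals over $(-T_0,t_0)$,
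\begin{multline*}
\int|u|^2\zeta\Big|_{t=t_0}+2\iint|\nb u|^2\zeta
=\int|u_0|^2\zeta(\cdot,-T_0)+\iint|u|^2(\pd_t\zeta+\Delta\zeta)\\
+\iint\Pi\,v\cdot\nb'\zeta+\iint\Pi\,w\,\pd_3\zeta .
\end{multline*}
The first term on the right is at most $C\La^{1/3}\|u_0\|_{L^3}^2\le C\La^3$. The second is at most $CE^{1/2}\La^3$ by \eqref{u3}. Lemma \ref{trace}, applied to $\Pi\nb'\zeta$, bounds the third by
\[
CM\La\big(\un{\nb\Pi}_1+\un{\Pi/s}_1\big)\le CME^{7/8}\La^3 .
\]
By \eqref{ptw} and \eqref{Pi}, the fourth is at most
\[
C\La\un{\Pi/s}_1+C\un\Pi_{4/3}\un g_4\le CE^{7/8}\La^3 .
\]
Thus $E\le CME^{7/8}$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typeI}]
By Theorem \ref{key}, the bound \eqref{A} holds in all of $D$, with some $\La\ge\max\{M,\|u_0\|_{L^3}\}$ that depends only on these two numbers. So Lemma \ref{tube} applies for every $t_*<0$.

By scaling we may take $\rho=1$. Since $B(a,1)\subset\T(a,1)$, the velocity terms in \eqref{K} are bounded by \eqref{u2} and \eqref{u3}. The term $p_0$ is bounded in $L^{3/2}(Q)$ by \eqref{U}. For $j\ge1$,
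\[
|p_j(x,t)|\le C8^{-j}\int_{B(x,2^j)}|u|^2\le C4^{-j}E\La^3,
\]
which is summable. Now let $t_*\uparrow0$.
\end{proof}

\subsection{Scaling limit}

To pass from \eqref{K} to pointwise bounds we need the following lemma.

\begin{lemma}\label{small}
For every $K$ there is $L\ge1$ with the following property. Let $(u,p)$ be a suitable weak solution in $Q_L$ that satisfies \eqref{K} on $Q_\rho$ for $0<\rho\le L$. If $\int_{Q_L}|v|\le1/L$, then $|u|\le C_0$ in $Q_{1/2}$.
\end{lemma}

Suppose the lemma is false, and let $(u^k,p^k)$ be a counterexample with $L=k$. By \eqref{K} and the equation, on each $Q_\rho$ the sequence $u^k$ is bounded in $L^\infty_tL^2_x\cap L^2_tH^1_x$, and hence in $L^{10/3}$. Also $\pd_tu^k$ is bounded in $L^{3/2}_tH^{-2}_x$. By the Aubin--Lions lemma, along a subsequence,
\[
u^k\to\bar u\quad\text{in }L^3(Q_\rho),\qquad p^k\rightharpoonup\bar p\quad\text{in }L^{3/2}(Q_\rho),
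\]
for every $\rho$. The limit solves \eqref{nse} in $\R^3\times(-\infty,0)$ in the sense of distributions. It satisfies \eqref{K} on every $Q_\rho$, and $\bar v=0$.

\subsection{The limit solution}

Since $\bar v=0$, we have $\pd_3\bar w=0$ and $\nb'\bar p=0$. The remaining equation is
\[
\pd_t\bar w-\Delta'\bar w=-\pd_3\bar p .
\]
Hence $\bar p=\bar p(x_3,t)$ and $\pd_3^2\bar p=0$. Letting $\rho\to\infty$ in \eqref{K} gives
\[
\iint|\bar p|^{3/2}\,dx_3\,dt\le CK,\qquad \operatorname*{ess\,sup}_{t<0}\int_{\R^2}\bar w^2\,dx'\le CK .
\]
The first bound forces $\bar p=0$. Then $\bar w$ solves the heat equation in $\R^2$ for all negative times, so $|\bar w(x',t)|\le CK^{1/2}(t-t_1)^{-1/2}$ for $t_1<t$. Letting $t_1\to-\infty$, we get $\bar u=0$.

For $\rho\ge2$, write $p^k$ as a singular integral of $u^k\otimes u^k1_{B_\rho}$ plus a function harmonic in $B_\rho$. This gives
\[
\int_{Q_1}|p^k|^{3/2}\le C\int_{Q_\rho}|u^k|^3+\frac C{\rho^3}\int_{Q_\rho}|p^k|^{3/2}\le C\int_{Q_\rho}|u^k|^3+\frac{CK}\rho .
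\]
Take first $\rho$ and then $k$ large. Lemma \ref{ckn} gives $|u^k|\le C_0$ in $Q_{1/2}$. This contradiction proves Lemma \ref{small}.

\subsection{Bounds on the original solution}

\begin{proof}[Proof of Theorem \ref{main}]
Each choice of $d$ implies \eqref{H} with $M=C(1+C_*)$. Let $K$ and $L$ be given by Theorem \ref{typeI} and Lemma \ref{small}. Fix $X_0=(x_0,t_0)$ with $-T_0/2\le t_0<0$ and $d(X_0)>0$. Put
\[
\ell=\theta\min\{d(X_0),T_0^{1/2}\},\qquad 0<\theta\le 1/(2L).
\]
Then $Q(X_0,L\ell)\subset D$. On this cylinder $d\ge d(X_0)/2$, because $d$ is $1$-Lipschitz in $x$ and non-increasing in $t$. After translating $X_0$ to the origin and applying \eqref{scale}, we have $|v^\ell|\le2C_*\theta$ in $Q_L$. If $\theta$ is small in terms of $L$ and $C_*$, Lemma \ref{small} applies and gives $|u(X_0)|\le C_0/\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Let $X_i=(x_i,0)$, $1\le i\le n$, be distinct singular points. For small $\ell$ the cylinders $Q(X_i,L\ell)$ are disjoint and lie in $D$. By Lemma \ref{small} and \eqref{Lq},
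\[
\frac{n\ell^4}L\le\sum_i\int_{Q(X_i,L\ell)}|v|
\le C(nL^3\ell^3)^{1-1/q}\int_{-L^2\ell^2}^0\|v(t)\|_{L^{q,\infty}}\,dt
\le CC_*L^4n^{1-1/q}\ell^4 .
\]
This bounds $n$.

(ii) The maximum principle keeps $ru_\theta$ bounded (see \cite{CSTY}), so $v$ satisfies \eqref{H}. Hence \eqref{K} holds. Points off the axis are regular by \cite{CKN}. By \cite[Theorem 2.1]{S2}, an axisymmetric suitable weak solution is regular at every point $X_0$ of the axis where $\limsup_{\rho\to0}\rho^{-2}\int_{Q(X_0,\rho)}|u|^3<\infty$.
\end{proof}

It remains to prove Theorem \ref{key}. From this section its proof uses only \eqref{vla} and Subsection \ref{sec:prelim} up to the end of the proof of Lemma \ref{tube}.

\section{Critical estimate for the vertical velocity}\label{sec:key}

\begin{theorem}\label{key}
Let $u$ be a strong solution in $D$ satisfying \eqref{H}. Then \eqref{A} holds for $-T_0\le t<0$ with
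\[
\La=\max\{\La_0,\|u_0\|_{L^3}\},\qquad \La_0=\exp\exp(CM^2).
\]
\end{theorem}

There are two difficulties. First, the equation for $w$ contains the pressure, which has the size of $w^2$ in general. We gain a power of $\La$ because the pressure generated by $w^2$ involves only $\pd_3(w^2)$. Second, we must mollify $w$ to use the constraint $\pd_3w=-\div v$, and at any given scale the resulting commutator is comparable to the dissipation. We show that these commutators are summable over dyadic scales, so that one of them is small.

\subsection{Notation, reformulation, and energy inequalities}

Fix $t_*<0$, and let $\La$ be the \emph{smallest} constant for which \eqref{A} holds on $[-T_0,t_*]$. It is finite, since $\la|w_\la|\le C\|w\|_{L^3}$. We assume that $\La>\max\{\La_0,\|u_0\|_{L^3}\}$ and derive a contradiction.

Choose a point, a time and a scale at which the left side of \eqref{A} is at least $\La/2$. After a translation in $x$ and a rescaling, we have
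\begin{equation}\label{record}
|w_1(0,t_0)|\ge\La/2,\qquad t_0\le-1 .
\end{equation}
Only times $t\le t_0$ occur from now on, so $\sqrt{-t}\ge1$. We use Lemma \ref{tube} and the norms $\un\cdot$ with $t_*=t_0$. In particular $E\le CM^8$.

Let $\la\le1/2$ be a scale to be chosen, and put $W=w_\la/\La$. By \eqref{A} and \eqref{vla},
\begin{equation}\label{W}
|W|\le\frac1\la,\qquad |\pd_3W|\le\frac{CM}{\la^2\La},\qquad |W_\sigma|\le\frac1\sigma\quad\text{for }\sigma\le\sqrt{-t}.
\end{equation}
Mollifying the third component of \eqref{nse} gives
\begin{equation}\label{Weq}
(\pd_t+u_\la\cdot\nb-\Delta)W=-\La^{-1}\div(\tau+p_\la e_3),\qquad
\tau=(\tau',\tau_3)=(uw)_\la-u_\la w_\la .
\end{equation}

Let $h(\xi)=\min\{|\xi|,1\}$, and define $\beta$ by $\beta''=h^2$ and $\beta(0)=\beta'(0)=0$. Then $\beta$ is even and convex, and
\[
\tfrac1{12}h^2\xi^2\le\beta\le\tfrac12h^2\xi^2,\qquad |\beta'|\le h^2|\xi|,\qquad \beta\le|\xi|^3 .
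\]
For $R\ge1$ to be chosen, and with $\langle z\rangle=(1+|z|^2)^{1/2}$, set
\[
\eta(x)=\exp\big(-\langle x'/R\rangle-\langle x_3/(\La R)\rangle\big).
\]
This weight satisfies
\[
|\nb'\eta|\le\frac\eta R,\qquad|\pd_3\eta|\le\frac\eta{\La R},\qquad|\Delta\eta|\le\frac{C\eta}{R^2},\qquad\int\eta\le C\La R^3 .
\]
We write $h$ for $h(W)$, and put
\[
b=h^2W^2,\qquad y(t)=\int\beta(W)\eta\,dx,\qquad \mathcal D(t)=\int h^2|\nb W|^2\eta\,dx,\qquad \rho(t)=\min\{R,\sqrt{-t}\}.
\]

Multiplying \eqref{Weq} by $\beta'(W)\eta$ and integrating gives
\begin{equation}\label{ent}
y'+\mathcal D=\int\beta(W)(\Delta\eta+u_\la\cdot\nb\eta)+e(t),
\end{equation}
where
\[
e=\La^{-1}\int(\tau+p_\la e_3)\cdot\big(h^2\eta\nb W+\beta'(W)\nb\eta\big).
\]
The function $|v_\la|$ also satisfies \eqref{H}. So Lemma \ref{trace} and Young's inequality give
\[
\int\beta(W)|v_\la||\nb'\eta|\le\frac{CM}R\int\Big(|\beta'(W)||\nb W|+\frac{\beta(W)}\rho\Big)\eta
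\le\frac{\mathcal D}2+\frac{CM^2}{R\rho}\int b\eta .
\]
The length of the tube was chosen so that $|w_\la\pd_3\eta|\le|W|\eta/R$. Adding $R^{-2}y$ to both sides of \eqref{ent}, we obtain
\begin{equation}\label{ent2}
y'+\frac y{R^2}+\frac{\mathcal D}2\le\int\Big(\frac{CM^2}{R\rho}+\frac{|W|}R\Big)b\eta+|e| .
\end{equation}

\subsection{Initial estimates}

The first lemma bounds $y(t_0)$ from below. This is where we use that a large vertical velocity persists along a long tube.

\begin{lemma}\label{lower}
If $\la\le cM^{-5}$, then $y(t_0)\ge c\La/M$.
\end{lemma}

\begin{proof}
We work at time $t_0$. By \eqref{vla}, $|\pd_3w_1|\le CM$. Hence \eqref{record} gives $|w_1(0,x_3)|\ge\La/4$ for $|x_3|\le l:=c_1\La/M$, with $c_1$ a small absolute constant. We may assume $1\le l\le\La/2$.

The kernel $\phi*\phi_\la-\phi$ is supported in $B_2$ and bounded by $C\la$. By Lemma \ref{tube},
\[
\int_{-l}^l|\phi*w_\la-w_1|(0,x_3)\,dx_3\le C\la\int_{\T(0,2)}|w|\le C\la M^4\La^2\le\frac{l\La}4 .
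\]
Let $Z=\{|x'|<1,\ |x_3|<2l\}$. It follows that
\[
\frac{l\La}4\le\int_{-l}^l|\phi*w_\la|(0,x_3)\,dx_3\le C\int_Z|w_\la| .
\]
So the average of $|W|$ over $Z$ is at least $c$. Since $\eta\ge c$ on $Z$ and $|Z|=4\pi l$, Jensen's inequality finishes the proof.
\end{proof}

The second lemma shows that the dissipation acts as an absorption term at high levels of $W$.

\begin{lemma}\label{absorb}
For every $t\le t_0$,
\[
\int_{\{|W|\ge2/\rho\}}bW^2\eta\le C\mathcal D .
\]
\end{lemma}

\begin{proof}
Let $\Psi(\xi)=\int_0^\xi h$. On at least one third of the interval between two numbers $\xi_1$ and $\xi_2$ we have $|\xi|\ge|\xi_1|/2$, and hence $h(\xi)\ge h(\xi_1)/2$. Thus
\[
h(\xi_1)|\xi_1-\xi_2|\le6|\Psi(\xi_1)-\Psi(\xi_2)| .
\]
Suppose $|W(x)|\ge2/\rho$, and put $\sigma=2/|W(x)|\le\rho$. Then $|W_\sigma(x)|\le|W(x)|/2$ by \eqref{W}. Lemma \ref{max} gives
\begin{align*}
\tfrac12h(W(x))|W(x)|&\le h(W(x))\int\phi_\sigma(x-z)|W(x)-W(z)|\,dz\\
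&\le C\sigma\,\M_R(\nb\Psi(W))(x).
\end{align*}
Therefore $bW^2\le C(\M_R\nb\Psi(W))^2$ at $x$. Now integrate, using the weighted bound in Lemma \ref{max} and $\nb\Psi(W)=h\nb W$.
\end{proof}

Let $\kappa=C_1M$, with $C_1$ a large absolute constant. On $\{|W|\ge\kappa/\rho\}$ we have
\[
\frac{CM^2}{R\rho}+\frac{|W|}R\le\Big(\frac{CM^2}{\kappa^2}+\frac1\kappa\Big)W^2 .
\]
By Lemma \ref{absorb}, this part of the integral in \eqref{ent2} is absorbed by $\mathcal D/2$. The rest of the integral is at most
\[
\frac{CM^2}{R\rho}\int_{\{|W|<\kappa/\rho\}}b\eta .
\]
If $-t\ge R^2$, then $\rho=R$ and $b\le W^4$, so this is at most $CM^6\La R^{-3}$. If $-t<R^2$, it is at most $CM^2R^{-1}(-t)^{-1/2}y$, and the integral of this coefficient over $(-R^2,0)$ is at most $CM^2$. Finally, $y(-T_0)\le\La^{-3}\|u_0\|_{L^3}^3\le1$. Gronwall's inequality now yields
\begin{equation}\label{upper}
y(t_0)\le \exp(CM^2)\Big(1+\frac\La R+\int_{-T_0}^{t_0}\exp\Big(\frac{t-t_0}{R^2}\Big)|e(t)|\,dt\Big).
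\end{equation}
The factor $1/R$ is the gain over the natural scaling.

\subsection{Estimate on the error terms}

Let $d\nu=\eta(x)\exp((t-t_0)/R^2)\,dx\,dt$ on $\R^3\times(-T_0,t_0)$. Covering this region by unit tubes and unit time intervals, we get $\int|f|\,d\nu\le CR^5\La\un f_1$. In particular, by \eqref{u2},
\begin{equation}\label{G}
G:=\int(|\nb w|^2+w^2)\,d\nu\le CR^5E\La^3 .
\end{equation}
Since $h\le1$ and $|\beta'(W)|\le|W|$, the bounds \eqref{W} show that the time integral in \eqref{upper} is at most
\begin{equation}\label{err}
\frac1{\La^2}\int S_\la\,d\nu+\frac{CMR^5}{\la^2\La}\un{p_\la}_1,\qquad
S_\la=|\tau\cdot\nb w_\la|+|w_\la||\tau'|+\frac{|w_\la||\tau_3|}\La .
\end{equation}

\begin{lemma}\label{comm}
For every integer $n_0\ge1$ there is $\la=2^{-n}$, with $n_0\le n<2n_0$, such that $\int S_\la\,d\nu\le CMG/n_0$.
\end{lemma}

\begin{proof}
Let $\mathcal Af(x)$ be the average of $f$ over $B(x,\la)$, and put
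\[
o(z)=\la^{-3}\int_{|z_1|<2\la}|w(z+z_1)-w(z)|^2\,dz_1,\qquad q_\la=\frac{|v|\,o}\la .
\]
We have
\begin{align*}
\tau'(x)&=\int\phi_\la(x-z)\,v(z)\,(w(z)-w_\la(x))\,dz,\\
\tau_3(x)&=\int\phi_\la(x-z)\,(w(z)-w_\la(x))^2\,dz .
\end{align*}
For every $z\in B(x,\la)$,
\[
|w(z)-w_\la(x)|^2+\la^2|\nb w_\la(x)|^2+\tau_3(x)\le C\,o(z).
\]
Indeed, the last two terms are unchanged when the constant $w(z)$ is subtracted from $w$, and $B(x,\la)\subset B(z,2\la)$. Also $|\pd_3w_\la|=|\div v_\la|\le C\la^{-1}\mathcal A|v|$. These facts give
\[
|\tau'\cdot\nb'w_\la|+\tau_3|\pd_3w_\la|\le C\mathcal Aq_\la,\qquad
|w_\la||\tau'|\le C\mathcal Aq_\la+C\la w_\la^2\,\mathcal A|v| .
\]
By \eqref{W} and Poincar\'e's inequality,
\[
|w_\la|\tau_3/\La\le\tau_3/\la\le C\la\,\mathcal A|\nb w|^2 .
\]

The weight $\eta$ varies by a bounded factor on unit balls. Lemma \ref{trace}, applied with $\mu=\mathcal A|v|$ to $w_\la^2\eta$, gives $\int w_\la^2\mathcal A|v|\,d\nu\le CMG$. Hence
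\[
\int S_\la\,d\nu\le C\int q_\la\,d\nu+C\la MG .
\]
By Lemma \ref{sum}, $\sum_{n\ge1}\int q_{2^{-n}}\,d\nu\le CMG$. So one of the $n_0$ terms with $n_0\le n<2n_0$ is at most $CMG/n_0$. For this $n$ we also have $\la\le1/n_0$.
\end{proof}

\begin{lemma}\label{press}
For $0<\la\le1/2$ we have $\un{p_\la}_1\le CME\la^{-2}\La^{19/10}$.
\end{lemma}

\begin{proof}
Recall that $(p_j)_\la=\pd_k\pd_l(N_j)_\la*U_{kl}$. For all $j\ge0$,
\[
\|\nb^2(N_j)_\la\|_{L^1}\le C\la^{-2},\qquad\|\nb(N_j)_\la\|_{L^1}\le C2^j .
\]
If $(k,l)\ne(3,3)$, then $|U_{kl}|\le|v||u|$. Lemma \ref{trace}, applied to $u$ times a cut-off, gives
\[
\un{U_{kl}}_1\le CM(\un{\nb u}_1+\un u_1)\le CME^{1/2}\La .
\]
For $U_{33}=w^2$, let $\sigma=\La^{-1/5}$. By \eqref{u2}, \eqref{A} and \eqref{vla},
\[
\un{w^2-w_\sigma^2}_1\le C\sigma\un{\nb w}_2\un w_2\le CE\La^{9/5},\qquad
|\pd_3(w_\sigma^2)|\le CM\La\sigma^{-3}=CM\La^{8/5}.
\]
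Writing $\pd_3^2(N_j)_\la*w_\sigma^2=\pd_3(N_j)_\la*\pd_3(w_\sigma^2)$, we obtain
\[
\un{(p_j)_\la}_1\le CME\la^{-2}\La^{9/5}+C2^jM\La^{8/5}.
\]
Use this bound when $2^j\le\La^{1/5}$, and \eqref{far} otherwise. The sum over $j$ is at most $CME\la^{-2}\La^{9/5}\log\La$.
\end{proof}

\subsection{Contradiction from the lower bound}

Let $\la$ be given by Lemma \ref{comm}, so that $4^{-n_0}\le\la\le2^{-n_0}$. Insert \eqref{G}, \eqref{err} and Lemmas \ref{comm} and \ref{press} into \eqref{upper}. Absorbing powers of $M$ into the exponential, we get
\[
y(t_0)\le \exp(C_2M^2)\Big(1+\frac\La R+\frac{R^5\La}{n_0}+R^5\,4^{4n_0}\La^{9/10}\Big),
\]
with an absolute constant $C_2$. We choose the parameters in the order
\[
R=\exp(C_3M^2),\qquad n_0=\lceil R^6\rceil,\qquad \La_0\ge(R^64^{4n_0})^{10}.
\]
The last condition holds for $\La_0=\exp\exp(CM^2)$ with $C$ large in terms of $C_3$. Each of the four terms in parentheses is then at most $\La/R$.

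If $C_3$ is large, then $\la\le2^{-n_0}\le cM^{-5}$, so Lemma \ref{lower} applies. We conclude that
\[
\frac{c\La}M\le y(t_0)\le4\La\exp\big((C_2-C_3)M^2\big).
\]
This is false for a large absolute constant $C_3$. Hence $\La\le\max\{\La_0,\|u_0\|_{L^3}\}$. Since $t_*<0$ was arbitrary, Theorem \ref{key} is proved.

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

We prove here three inequalities used above. In Lemmas \ref{trace} and \ref{sum}, $\mu\ge0$ is a bounded function on $\R^3$ such that, for some $s\in(0,\infty]$,
\begin{equation}\tag{A.1}\label{mu}
\int_{B(a,\rho)}\mu\le M(\rho^2+\rho^3/s)\qquad\text{for all }a,\rho .
\end{equation}

\begin{lemma}\label{trace}
For $f\in W^{1,1}(\R^3)$ we have $\int|f|\mu\le CM\int(|\nb f|+|f|/s)$.
\end{lemma}

\begin{proof}
The case $s=\infty$ is the trace inequality of Meyers and Ziemer \cite{MZ}. In general, $\mu1_{B(a,s)}$ satisfies \eqref{mu} with $(2M,\infty)$ in place of $(M,s)$. Apply the case $s=\infty$ to this density and to $f\chi((\cdot-a)/s)$, where $\chi\in C_c^\infty(B_2)$ equals $1$ on $B_1$. Then integrate in $a$.
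\end{proof}

Let $\M_Rg(x)$ be the supremum of the averages of $|g|$ over $B(x,\sigma)$, for $\sigma\le R$.

\begin{lemma}\label{max}
If $f\in C^1$ and $\la\le R$, then
\[
\int\phi_\la(x-z)|f(x)-f(z)|\,dz\le C\la\,\M_R(\nb f)(x).
\]
If $\eta>0$ and $|\nb\log\eta|\le2/R$, then $\int(\M_Rg)^2\eta\le C\int|g|^2\eta$.
\end{lemma}

\begin{proof}
For the first bound, average $|f(x)-f(x-z)|\le\la\int_0^1|\nb f(x-\theta z)|\,d\theta$ over $|z|<\la$. For the second, the maximal theorem gives $\int_{B(a,R)}(\M_Rg)^2\le C\int_{B(a,2R)}|g|^2$. Multiply by $\eta(a)$ and integrate in $a$.
\end{proof}

\begin{lemma}\label{sum}
Suppose $s\ge1$, $\eta>0$ and $|\nb\log\eta|\le2$. For $f\in H^1(\R^3)$ put
\[
q_\la(x)=\la^{-4}\mu(x)\int_{|z|<2\la}|f(x+z)-f(x)|^2\,dz .
\]
Then
\[
\sum_{n\ge1}\int q_{2^{-n}}\,\eta\le CM\int(|\nb f|^2+f^2)\eta .
\]
\end{lemma}

\begin{proof}
First let $s=\infty$. Write $\|f\|_{(n)}^2=\int q_{2^{-n}}\,dx$, which is the square of a seminorm. Let $f=\sum_kf^{(k)}$ be the Littlewood--Paley decomposition, and let $\delta_zf=f(\cdot+z)-f$. For $|z|<2^{1-n}$, Lemma \ref{trace} and Bernstein's inequality give
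\[
\int|\delta_zf^{(k)}|^2\mu\le CM\|\delta_zf^{(k)}\|_{L^2}\|\nb\delta_zf^{(k)}\|_{L^2}
\le CM2^{-k}\min\{1,4^{k-n}\}\|\nb f^{(k)}\|_{L^2}^2 .
\]
Hence $\|f^{(k)}\|_{(n)}^2\le CM2^{-|k-n|}\|\nb f^{(k)}\|_{L^2}^2$. By the triangle inequality and Young's inequality for sequences,
\[
\sum_n\|f\|_{(n)}^2\le CM\|\nb f\|_{L^2}^2 .
\]

In general, apply this estimate to $\mu1_{B(a,1)}$ and $f\chi(\cdot-a)$, where $\chi\in C_c^\infty(B_3)$ equals $1$ on $B_2$. We obtain
\[
\sum_{n\ge1}\int_{B(a,1)}q_{2^{-n}}\le CM\int_{B(a,3)}(|\nb f|^2+f^2).
\]
Multiply by $\eta(a)$ and integrate in $a$.
\end{proof}

\end{document}
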